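# The Price of Deletions for Privacy under Continual Release

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how far multiplicative error can reduce the additive error of event-level private continual release when data can be deleted. On insertion-only streams, every monotone statistic of bounded sensitivity has a $(1+\zeta)$-approximation with polylogarithmic additive error. We show that with deletions, polynomial additive error is necessary at *every* constant approximation ratio, even for the largest column sum of a binary table.

We also determine the trade-off. For monotone subadditive statistics on streams of length $T$, the optimal worst-case additive error at any ratio between $J$ and $J+1$ is $\widetilde\Theta(T^{1/(2J+1)})$ under approximate privacy and $\widetilde\Theta(T^{1/(J+1)})$ under pure privacy. Polylogarithmic additive error costs a ratio of $\Theta(\log T/\log\log T)$. The upper bounds hold for the whole class, which includes maximum matching, vertex cover and all monotone norms.

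For arbitrary norms the exponents are the same, but they change at the ratios $3,7,15,\dots$. Both errors can then be made $2^{O(\sqrt{\log T})}$, and no smaller in general. The lower bounds come from a round elimination lemma for private mechanisms.

## 1 Introduction

In the continual release model [DNPR10, CSS11], a mechanism reads a stream of $T$ updates and outputs an estimate after each one. Under event-level privacy, the whole output sequence must hide any single update. Counting can be done with polylogarithmic error, but many nonlinear statistics need error polynomial in $T$. Examples are the largest column sum, called MaxSum [JRSS23], the number of distinct elements [JKRSS23], and the size of a maximum matching [RS25, ELMZ25].

Aryanfard, Henzinger, Saulpic and Sricharan [AHSS25] asked whether deletions are the cause. For purely additive error they showed that they are not: matching and several other problems already need polynomial error on insertion-only streams. On such streams, a small multiplicative error removes the obstacle for every monotone statistic [FHO21]. This leaves the combination of deletions and multiplicative error.

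> **Question 1.** Once multiplicative error is allowed, do deletions have a cost? If so, what is it?

At the item level, where all updates of one item must be hidden, [AHSS25] prove that the product of the two errors is polynomial. At the event level, both errors can be polylogarithmic for distinct elements and for the second frequency moment [ACS26]. Those mechanisms rely on hashing and sketches specific to the problem, and their authors ask for the trade-off between the two errors in other settings.

> **Question 2.** For general statistics, such as arbitrary norms, what is the event-level trade-off between multiplicative and additive error?

We answer both questions for subadditive statistics, with matching upper and lower bounds.

### 1.1 Our Results

A mechanism is *$(\rho,\alpha)$-accurate* for $g$ if its outputs lie between $g-\alpha$ and $\rho g+\alpha$. We call $\rho$ the *ratio*. We consider two classes, defined in Section 2.

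- *Monotone subadditive* statistics include MaxSum, matching size, vertex cover number, arboricity, maximum cut, matroid rank, distinct elements and monotone norms.
- *Even subadditive* statistics satisfy $g(-f)=g(f)$ and need not be monotone. They include all norms, matrix rank, and the largest absolute column sum of a table with entries in $\{-1,0,1\}$, called MaxAbsSum.

**Table 1.** Optimal worst-case additive error for each class, up to polylogarithmic factors. Here $\varepsilon$ and $\rho$ are constants, and $\delta>0$ means $\delta=T^{-a}$ for a constant $a\ge2$.

| Class | Ratio | Insertions only | Fully dynamic, $\delta>0$ | Fully dynamic, $\delta=0$ |
|---|---|---|---|---|
| Monotone subadditive | $J<\rho<J+1$ | polylog [FHO21] | $T^{1/(2J+1)}$ | $T^{1/(J+1)}$ |
| Even subadditive | $2^J-1<\rho<2^{J+1}-1$ | as fully dynamic | $T^{1/(2J+1)}$ | $T^{1/(J+1)}$ |
| Monotone, sensitivity one | any $\rho>1$ | polylog [FHO21] | $T^{1/3}$ | $T^{1/2}$ |

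Throughout, $\varepsilon\in(0,1]$ and $J\ge1$ is an integer. We write

$$
\Gamma=\begin{cases}\varepsilon^{-1}(\varepsilon T)^{1/(2J+1)}&\text{if }\delta>0,\\ \varepsilon^{-1}(\varepsilon T)^{1/(J+1)}&\text{if }\delta=0,\end{cases}
\qquad\qquad
\kappa=\frac{c_0\,\Gamma}{J^2\sqrt{\log T}},
$$

where $c_0>0$ is a sufficiently small absolute constant.

**Lower bounds.** Part (a) of our first theorem answers Question 1: deletions turn polylogarithmic error into polynomial error at every constant ratio.

**Theorem 1.** *Let $0\le\delta\le 1/(32T)$, and consider an $(\varepsilon,\delta)$-DP, $(\rho,\alpha)$-accurate fully dynamic mechanism for tables with $T$ columns.*

*(a) For MaxSum, if $\kappa\ge1/\varepsilon$, then $\alpha\ge(J+1-\rho)\,\kappa/4$.*

*(b) For MaxAbsSum, if $\kappa\ge2^J/\varepsilon$, then $\alpha\ge(2^{J+1}-1-\rho)\,\kappa/2^{J+2}$.*

The theorem holds even if the mechanism sees the entire stream in advance. Its universe of rows has exponential size. Under pure privacy, a universe of linear size suffices.

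**Theorem 2.** *Fix constants $\varepsilon$ and $\rho\ge1$. For all large $T$ there is a monotone norm $L$ on $\mathbb R^n$, with $n=O(T)$ and $L(e_i)\le1$ for all $i$, such that every $\varepsilon$-DP, $(\rho,\alpha)$-accurate fully dynamic mechanism for $L$ has $\alpha=\widetilde\Omega(T^{1/(\lfloor\rho\rfloor+1)})$. This holds already when all frequencies are $0$ or $1$.*

Identifying coordinates with edges gives a monotone subadditive statistic of labeled graphs with the same lower bound under edge privacy.

**Upper bounds.** One mechanism matches these bounds for every statistic in either class.

**Theorem 3.** *Let $\lambda=J$ if $g$ is monotone subadditive, and $\lambda=2^J-1$ if $g$ is even subadditive. Let $\zeta\in(0,1]$, $\delta\in[0,1/2]$, $J\le\log T$ and $\varepsilon T\ge1$. There is an $(\varepsilon,\delta)$-DP fully dynamic mechanism that is $((1+\zeta)\lambda,\alpha)$-accurate for $g$, where*

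$$\alpha=O\big(\lambda J\,\Gamma\,\zeta^{-1}\log T\,\log(T/\zeta)\big),$$

*with an extra factor $\sqrt{\log(1/\delta)}$ if $\delta>0$. It runs in polynomial time given an oracle for $g$.*

Theorems 1 and 3 give the first two rows of Table 1 and answer Question 2. Letting $J$ grow gives the following.

**Corollary 4.** *Let $\varepsilon$ be constant and $0\le\delta\le1/(32T)$.*

*(a) Every monotone subadditive statistic has an $\varepsilon$-DP mechanism with $\rho=O(\log T/\log\log T)$ and $\alpha=O(\log^5T)$. For MaxSum, every $(\varepsilon,\delta)$-DP mechanism with polylogarithmic $\alpha$ has $\rho=\Omega(\log T/\log\log T)$.*

*(b) Every even subadditive statistic has an $\varepsilon$-DP mechanism with $\max\{\rho,\alpha\}=2^{O(\sqrt{\log T})}$. For MaxAbsSum, every $(\varepsilon,\delta)$-DP mechanism has $\max\{\rho,\alpha\}=2^{\Omega(\sqrt{\log T})}$.*

For fully dynamic matching size, ratio $2+\zeta$ already gives additive error $\widetilde O(T^{1/5})$. This is below the $\Omega(T^{1/4})$ bound for mechanisms without multiplicative error [RS25, AHSS25]. Subadditivity cannot be dropped: for the smallest column sum, no ratio helps (Proposition 8).

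**What remains open.** Our bounds are tight for the two classes, but individual statistics may be easier. In particular, we do not decide whether fully dynamic matching has a $(1+\zeta)$-approximation with polylogarithmic additive error. We also leave open the exponent exactly at the threshold ratios, and whether Theorem 2 extends to approximate privacy.

### 1.2 Technical Overview

#### 1.2.1 Lower bounds

The reduction of [JRSS23] inserts $k$ private rows and then reads their column sums one at a time. To read a column, it adds $k$ public rows that make this column the largest. The answers lie between $k$ and $2k$, so the argument says nothing about ratios above $2$.

We nest this construction in a $d$-ary tree of height $J$. Each internal node inserts $k$ rows, runs its children, and deletes its rows. The rows can give each child's columns any contribution between $0$ and $k$. If all ancestors of a leaf contribute $0$, the maximum at that leaf is $k$. Every other column is raised only by the node where its path leaves the path to the leaf. If all ancestors contribute $k$, the maximum is $(J+1)k$.

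We show that no private mechanism separates these two cases, by removing one level at a time. When $d\gg k^2$, fingerprinting shows that the outputs inside a random child hardly depend on whether the root contributes $0$ or $k$ to it. We may therefore fix this contribution to $k$. The result is a private algorithm for a shorter tree that separates a gap smaller by $k$. It is correct only on average over a chosen input distribution, but the minimax theorem restores a worst-case guarantee, so the step can be repeated. After $J$ steps, two equal values would have to be separated. The stream has length about $kd^J\approx k^{2J+1}$.

With signed entries, the root can also *cancel* part of a child's column sums. Each eliminated level then doubles the value that the algorithm must accept, which produces the thresholds $2^J-1$.

#### 1.2.2 Upper bounds

We arrange time in a tree with $J$ levels and run one sparse vector test per node and per scale. Each test depends only on the updates within its parent, so one update affects few tests.

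For monotone statistics, we split the current data by age into $J$ layers. Each layer only shrinks while its test runs. The statistic lies between the largest layer value and the sum of the layer values, which gives ratio $J$.

For even statistics, each node records a time at which the state was close to its parent's recorded state. Its children measure distance from that new state. The triangle inequality doubles the radius at each level, which gives ratio $1+2+\dots+2^{J-1}$.

### 1.3 Related Work

**Multiplicative error under continual release.** Fichtenberger, Henzinger and Ost [FHO21] used sparse vector tests at geometric scales for monotone statistics under insertions. Our mechanism builds on this, and [GTZ26] give a small-space version for insertions. Li, Wang and Ye [LWY26] determine the error of insertion-only MaxSum with small relative error. They also note that relative error does not help once entries may be negative; that signed maximum belongs to neither of our classes. With deletions, Aamand, Chen and Silwal [ACS26] obtain ratio $O(\log^2T)$ for distinct elements in small space. Corollary 4 lowers this ratio, using more space and a larger polylogarithmic additive error.

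**Lower bound techniques.** One level of our construction is the sequential embedding of [JRSS23]. Lemma 5 is a form of the standard fingerprinting and packing bounds [Tar08, BUV18, DSSUV15, HT10]. That these bounds tolerate multiplicative error, because only constant columns matter, was observed in [AHSS25]. Round elimination originates in communication complexity [MNSW98]. The recent tight bounds for continual counting [BDL26, HL26] concern logarithmic factors in purely additive error. To our knowledge, the round elimination lemma below and the trade-offs it yields are new.

**Decompositions in time.** Splitting data by age follows the logarithmic method of Bentley and Saxe [BS80], which [QY22] apply to private linear queries. Subadditivity across a split in time is also used by non-private sliding-window algorithms [KR22].

## 2 Preliminaries

**Notation.** Logarithms are base 2, and $T\ge4$. The notation $\widetilde O$ hides factors polylogarithmic in $T$. Inequalities and minima of vectors are coordinatewise, and $\max S$ is the largest coordinate of $S$. We write $e_i$ for a standard basis vector and $H_n=\sum_{i\le n}1/i$.

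**Streams.** Let $\mathcal U$ be a finite universe. A stream has $T$ updates and is fixed in advance. Each update inserts an element, deletes an element, or is the empty update $\bot$. The frequency vector $f^t\in\mathbb Z^{\mathcal U}$ counts insertions minus deletions up to time $t$, with $f^0=0$. A stream is *valid* if $f^t\ge0$ for all $t$. For graphs, $\mathcal U$ is the set of vertex pairs, and the current edges are those of positive frequency.

**Differential privacy.** Two streams are neighbors if they differ at one time step. An algorithm $\mathcal A$ is $(\varepsilon,\delta)$-DP if $\Pr[\mathcal A(u)\in E]\le e^\varepsilon\Pr[\mathcal A(u')\in E]+\delta$ for all neighbors $u,u'$ and all events $E$. A continual mechanism outputs $a_t$ using only the first $t$ updates. Our mechanisms are private on all streams, while our lower bounds use privacy only on valid streams.

**Statistics.** A nonnegative function $g$ is *subadditive* if $g(0)=0$, $g(e_i)\le1$ for all $i$, and $g(f+f')\le g(f)+g(f')$.

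- It is *monotone subadditive* if its domain is $\mathbb N^{\mathcal U}$ and $f\le f'$ implies $g(f)\le g(f')$.
- It is *even subadditive* if its domain is $\mathbb Z^{\mathcal U}$ and $g(-f)=g(f)$.

In both cases $|g(f)-g(f')|\le\|f-f'\|_1$.

**Column sums.** When $\mathcal U=\Sigma^m$, the elements are rows, and $S=\sum_y f_y\,y$ is the vector of column sums. MaxSum is $\max S$ for $\Sigma=\{0,1\}$, and it is monotone subadditive. MaxAbsSum is $\|S\|_\infty$ for $\Sigma=\{-1,0,1\}$, and it is even subadditive. For MaxAbsSum, deleting $y$ has the same effect as inserting $-y$, so lower bounds also hold for insertion-only streams.

**Approximations.** A mechanism is $(\rho,\alpha)$-accurate for $g$ if, on every valid stream, with probability at least $2/3$,

$$g(f^t)-\alpha\le a_t\le\rho\, g(f^t)+\alpha\qquad\text{for all }t.$$

Our mechanism for even statistics is accurate on all streams. In [AHSS25], errors $(\eta,\alpha')$ mean $g/\eta-\alpha'\le a_t\le\eta g+\alpha'$. Multiplying the output by $\eta$ shows that this is equivalent to $\rho=\eta^2$ and $\alpha=\eta\alpha'$. Our $\alpha$ is thus their product of errors.

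## 3 Fully Dynamic Lower Bounds

We prove both parts of Theorem 1 together. The parameters are as follows.

- In case (a), $\Sigma=\{0,1\}$, $k=\lfloor\kappa\rfloor$, and $k_h=k$ for $0\le h\le J$.
- In case (b), $\Sigma=\{-1,0,1\}$, $k=2^J\lfloor\kappa/2^J\rfloor$, and $k_h=k/2^h$ for $0\le h\le J$.

In both cases $\kappa/2\le k\le\kappa$. Let $R_h=k_0+\dots+k_h$, and let

$$d=\big\lceil(112J\varepsilon k)^2H_k\big\rceil\ \text{ if }\delta>0,\qquad d=\big\lceil256J^2\varepsilon k\big\rceil\ \text{ if }\delta=0.$$

Since $\varepsilon\kappa\ge1$, we have $k\le\Gamma\le T$ and $H_k\le2\log T$. For small $c_0$ it follows that $2k\le\Gamma$. It also follows that $d+1\le(\varepsilon\Gamma)^2$ if $\delta>0$, and $d+1\le\varepsilon\Gamma$ if $\delta=0$. By the definition of $\Gamma$,

$$2k(d+1)^J\le T.\tag{1}$$

In particular, $Jk\le T/4$.

### 3.1 Constant Columns Cannot Be Distinguished

Consider an algorithm whose input is an $n\times d$ binary matrix in which some rows may be erased. Call it *row-private* if it is $(2\varepsilon,4\delta)$-DP for inputs that differ by erasing one row.

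**Lemma 5.** *For every $n\le k$ there is a random matrix $Y\in\{0,1\}^{n\times d}$, with independent columns $Y^1,\dots,Y^d$, such that every row-private algorithm with output $a\in\{0,1\}^d$ satisfies*

$$\Delta:=\frac1d\sum_{c=1}^d\Big(\mathbb E[a_c\mid Y^c=\mathbf 0]-\mathbb E[a_c\mid Y^c=\mathbf 1]\Big)\le\frac1{4J}.$$

*Both conditioning events have positive probability. If $\delta=0$, all rows of $Y$ are equal.*

*Proof.* **Case $\delta=0$.** Let each column be $\mathbf 0$ or $\mathbf 1$ with probability $1/2$. Set $\xi_c=1$ in the first case and $\xi_c=-1$ in the second. Then $Z=\sum_ca_c\xi_c$ has mean $d\Delta/2$.

Let $a'$ be the output when all rows are erased. It is independent of $\xi$. By group privacy, for every $s>0$,

$$e^{s\,\mathbb EZ}\le\mathbb Ee^{sZ}\le e^{2\varepsilon n}\,\mathbb Ee^{s\sum_ca'_c\xi_c}\le e^{2\varepsilon n+s^2d/2}.$$

Optimizing $s$ gives $\mathbb EZ\le2\sqrt{\varepsilon nd}$. Hence $\Delta\le4\sqrt{\varepsilon n/d}\le1/(4J)$.

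**Case $\delta>0$.** For each column $c$, choose $z_c$ uniformly from $\{0,\dots,n\}$ and place $z_c$ zeros in uniformly random positions. Define

$$\psi_{ic}=\begin{cases}(n+1)/z_c&\text{if }Y_{ic}=0,\\-(n+1)/(n-z_c)&\text{if }Y_{ic}=1,\end{cases}\qquad Z_i=\sum_ca_c\psi_{ic}.$$

We have $\sum_i\psi_{ic}=(n+1)\big(\mathbb 1[z_c=n]-\mathbb 1[z_c=0]\big)$. Therefore $\sum_i\mathbb EZ_i=d\Delta$.

Fix a row $i$. The number $s$ of zeros among the other entries of column $c$ is uniform on $\{0,\dots,n-1\}$. Given those entries, $Y_{ic}=0$ with probability $(s+1)/(n+1)$. So, given the other rows, the variables $\psi_{i1},\dots,\psi_{id}$ are independent with mean zero. Moreover,

$$\mathbb E|\psi_{ic}|=2,\qquad\mathbb E\psi_{ic}^2=\frac1n\sum_{s=0}^{n-1}\Big(\frac{n+1}{s+1}+\frac{n+1}{n-s}\Big)\le4H_n.$$

Let $a'$ be the output with row $i$ erased, and put $Z_i'=\sum_ca'_c\psi_{ic}$. Then $\mathbb EZ_i'=0$ and $\mathbb E|Z_i'|\le2\sqrt{dH_n}$.

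For fixed $Y$, both $|Z_i|$ and $|Z_i'|$ are at most $\sum_c|\psi_{ic}|$. Apply privacy separately to the positive and negative parts, and then average over $Y$. This gives

$$\mathbb EZ_i\le\mathbb EZ_i'+(e^{2\varepsilon}-1)\,\mathbb E|Z_i'|+8\delta\sum_c\mathbb E|\psi_{ic}|\le14\varepsilon\sqrt{dH_n}+16\delta d,$$

where we used $e^{2\varepsilon}-1\le7\varepsilon$. Summing over $i$ yields

$$\Delta\le14\varepsilon n\sqrt{H_n/d}+16\delta n.$$

The first term is at most $1/(8J)$ by the choice of $d$. So is the second, because $\delta\le1/(32T)$ and $Jk\le T/4$. ∎

### 3.2 Nested Instances and Testers

**Instances.** An instance of height $h$ is a complete $d$-ary tree with data at its nodes. It defines a stream of rows with $d^h$ columns, one column per leaf.

There is one instance of height $0$. Its stream inserts $k$ copies of the row $(1)$ and then deletes them. The *time of the leaf* is the step of the last insertion.

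For $h\ge1$, an instance is a tuple $I=(y_1,\dots,y_{k_h};I_1,\dots,I_d)$. Each $y_i$ lies in $\Sigma^{d^h}\cup\{\bot\}$, and each $I_c$ has height $h-1$. Divide the columns into $d$ blocks, one per child. The stream of $I$ has three parts:

1. Insert $y_1,\dots,y_{k_h}$.
2. For $c=1,\dots,d$, run the stream of $I_c$, placing its rows in block $c$ with zeros elsewhere.
3. Delete $y_1,\dots,y_{k_h}$.

A row $\bot$ produces empty updates. The stream is valid, ends with the empty table, and has length at most $2k(d+1)^h$.

Let $S(I,\ell)$ be the vector of column sums at the time of leaf $\ell$. For a leaf $(c,\ell)$ in child $c$, the vector $S(I,(c,\ell))$ is $\sum_iy_i$ with $S(I_c,\ell)$ added to block $c$.

Two instances are *adjacent* if one arises from the other by replacing one row $y_i$, at one internal node, with $\bot$. Their streams differ in two time steps.

**Testers.** A *tester of height $h$ with completeness $p$* is a randomized algorithm that reads an instance $I$ of height $h$ and accepts or rejects each leaf. It must have three properties.

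- **Privacy.** It is $(2\varepsilon,4\delta)$-DP for adjacent instances.
- **Completeness.** If $\|S(I,\ell)\|_\infty\le k_h$, it accepts $\ell$ with probability at least $p$.
- **Soundness.** If $\max S(I,\ell)\ge R_h$, it accepts $\ell$ with probability at most $1/3$.

**Lemma 6 (round elimination).** *Let $1\le h\le J$. If there is a tester of height $h$ with completeness $p$, then there is a tester of height $h-1$ with completeness $p-1/(4J)$.*

*Proof.* Let $\mathcal T$ be the given tester. Let $N$ be the finite set of pairs $(I,\ell)$ of height $h-1$ with $\|S(I,\ell)\|_\infty\le k_{h-1}$. If $N$ is empty, always rejecting suffices, so assume it is not.

**Cancelling rows.** For each $(I,\ell)\in N$, with $S=S(I,\ell)$, we choose rows $w_1,\dots,w_{k_h}\in\Sigma^{d^{h-1}}$ such that

$$\Big\|S+\sum_iw_i\Big\|_\infty\le k_h.\tag{2}$$

In case (a), take $w_i=0$. In case (b), let coordinate $x$ of $w_i$ be $-\operatorname{sgn}(S_x)$ if $i\le|S_x|$, and $0$ otherwise. Then (2) holds because $|S_x|\le2k_h$.

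**An experiment.** Fix a distribution $\mu$ on $N$. Draw independent pairs $(I_1,\ell_1),\dots,(I_d,\ell_d)$ from $\mu$, and let $w^c_i$ be the cancelling rows of the $c$-th pair. Independently, draw $Y$ from Lemma 5 with $n=k_h$. Define the rows $y_i$ by

$$\text{block $c$ of }y_i=\begin{cases}w_i^c&\text{if }Y_{ic}=0,\\\mathbf 1&\text{if }Y_{ic}=1.\end{cases}\tag{3}$$

Run $\mathcal T$ on $(y_1,\dots,y_{k_h};I_1,\dots,I_d)$, and let $a_c$ indicate whether it accepts the leaf $(c,\ell_c)$.

Suppose $Y^c=\mathbf 0$. At the time of that leaf, block $c$ has norm at most $k_h$ by (2). Every other block is a sum of $k_h$ rows, so it also has norm at most $k_h$. Completeness gives $\mathbb E[a_c\mid Y^c=\mathbf 0]\ge p$.

Once the pairs are fixed, $y_i$ depends only on row $i$ of $Y$. Setting $y_i=\bot$ when that row is erased makes the map $Y\mapsto a$ row-private. Apply Lemma 5 and average over the pairs:

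$$\frac1d\sum_c\mathbb E[a_c\mid Y^c=\mathbf 1]\ge p-\frac1{4J}.\tag{4}$$

**The reduction.** When $Y^c=\mathbf 1$, the rows in (3) do not depend on $(I_c,\ell_c)$. We can therefore place an arbitrary input in child $c$.

> **Algorithm 1:** $\mathcal T_\mu$, on an instance $I$ of height $h-1$.
>
> 1. Choose $c\in\{1,\dots,d\}$ uniformly and set $I_c=I$.
> 2. For each $c'\ne c$, draw $(I_{c'},\ell_{c'})$ from $\mu$.
> 3. Draw $Y$ conditioned on $Y^c=\mathbf 1$, and define the rows $y_i$ by (3).
> 4. Run $\mathcal T$ on $(y_1,\dots,y_{k_h};I_1,\dots,I_d)$ and return its decisions on child $c$.

The random choices in steps 1–3 are independent of $I$. Once they are fixed, adjacent inputs give adjacent instances in step 4. Hence $\mathcal T_\mu$ is private.

The rows $y_i$ add $k_h$ to every column of block $c$. If $\max S(I,\ell)\ge R_{h-1}$, the larger instance therefore has a column sum of at least $R_h$ at the leaf $(c,\ell)$. Hence $\mathcal T_\mu$ is sound.

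Finally, when $(I,\ell)$ is drawn from $\mu$, the probability that $\mathcal T_\mu$ accepts $\ell$ equals the left side of (4).

**From average to worst case.** There are finitely many instances and outputs. Privacy and soundness are linear constraints on the output probabilities, so the private and sound algorithms of height $h-1$ form a polytope. The probability of accepting a given pair in $N$ is linear on this polytope.

We have shown that for every $\mu$, some point of the polytope has $\mu$-average acceptance probability at least $p-1/(4J)$. By the minimax theorem, one point achieves this bound for every pair in $N$. ∎

**Corollary 7.** *There is no tester of height $J$ with completeness $2/3$.*

*Proof.* Applying Lemma 6 $J$ times would give a tester of height $0$ with completeness $5/12$. Its only leaf has $S=(k)$, and $k=k_0=R_0$. This leaf would be accepted with probability both at least $5/12$ and at most $1/3$. ∎

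*Proof of Theorem 1.* By (1), an instance of height $J$ fits in $T$ time steps and $T$ columns, after padding with empty updates and zero columns. Run the mechanism on its stream. Accept a leaf if the output at its time is at most $\rho k_J+\alpha$.

Adjacent instances give streams at distance two. Removing the deletion first makes the intermediate stream valid. Group privacy gives parameters $(2\varepsilon,(1+e^\varepsilon)\delta)$, as a tester requires.

Accuracy gives completeness $2/3$. It also gives soundness if $R_J-\alpha>\rho k_J+\alpha$. Corollary 7 therefore forces

$$\alpha\ge(R_J-\rho k_J)/2.$$

In case (a), $k_J=k$ and $R_J=(J+1)k$. In case (b), $k_J=k/2^J$ and $R_J=(2^{J+1}-1)k_J$. Both bounds follow from $k\ge\kappa/2$. ∎

### 3.3 Lower Bound for a Universe of Linear Size

*Proof of Theorem 2.* Take $J=\lfloor\rho\rfloor$ and the parameters of case (a) with $\delta=0$. The condition $\kappa\ge1/\varepsilon$ holds for large $T$.

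Call an instance *simple* if every internal node $v$ has a vector $\sigma_v\in\{0,1\}^d$ such that each of its rows is either $\bot$ or has the constant value $\sigma_v(c)$ on block $c$, for all $c$. Erasing rows preserves simplicity. In the present case $w_i=0$ and all rows of $Y$ are equal, so the proof of Lemma 6 builds simple instances from simple instances. Corollary 7 thus also holds for testers defined only on simple instances.

**The code.** Let $\gamma=(J+1-\rho)/(2J\rho)$ and $q=\lceil2^{(1+d/k)/\gamma}\rceil$. Since $d=O(k)$, we have $q=O(1)$. Write $[q]=\{1,\dots,q\}$.

There is a map $C:\{0,1\}^d\to[q]^k$ such that distinct codewords agree in fewer than $\gamma k$ positions. Indeed, we can choose the codewords greedily: each excludes at most $2^kq^{k-\gamma k}$ words, and $2^{d+k}q^{k-\gamma k}\le q^k$.

**The norm.** The universe has an element $(\ell,i)$ for each leaf $\ell$ and each $i\in[k]$. It also has an element $(v,i,s)$ for each internal node $v$, each $i\in[k]$ and each $s\in[q]$. By (1), its size is at most $(q+1)T$.

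For a proper ancestor $v$ of $\ell$, let $c(v,\ell)$ be the index of the child of $v$ containing $\ell$. Define $L(f)$ as the maximum of $\|f\|_\infty$ and

$$\max_\ell\Bigg(\sum_{i=1}^k|f_{(\ell,i)}|+\sum_{v\text{ proper ancestor of }\ell}\ \ \max_{\sigma:\,\sigma(c(v,\ell))=1}\ \sum_{i=1}^k\big|f_{(v,i,C(\sigma)_i)}\big|\Bigg).$$

This is a monotone norm, and it equals $1$ on every basis vector.

**The reduction.** In the stream of a simple instance, replace the $i$-th row of a leaf $\ell$ by the element $(\ell,i)$. Replace the $i$-th row of an internal node $v$, unless it is $\bot$, by $(v,i,C(\sigma_v)_i)$. All frequencies are $0$ or $1$, and adjacent instances still give streams at distance two.

Consider the time of any leaf, and let $S$ be the column sums of the original stream. Suppose $v$ currently has $n_v$ rows present. If $\sigma_v(c(v,\ell))=1$, the inner maximum for $v$ and $\ell$ equals $n_v$. Otherwise it lies between $0$ and $\gamma k$. Hence

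$$\max S\le L(f)\le\max S+J\gamma k.$$

Run a mechanism for $L$, and accept a leaf if the output is at most $\rho(1+J\gamma)k+\alpha$. This is a tester with completeness $2/3$ unless

$$2\alpha\ge(J+1)k-\rho(1+J\gamma)k=(J+1-\rho)k/2.$$

Since $k=\widetilde\Omega(T^{1/(J+1)})$, the theorem follows. ∎

### 3.4 Monotone Statistics without Subadditivity

For completeness we prove the lower bound in the last row of Table 1. It combines the embedding of [JRSS23] with the constant-column argument of [AHSS25]. The matching upper bound is periodic recomputation [JRSS23]. Let MinSum be the smallest column sum of a binary table.

**Proposition 8.** *Let $J=1$, $\kappa\ge1/\varepsilon$ and $\delta\le1/(32T)$. For every $\rho$, an $(\varepsilon,\delta)$-DP, $(\rho,\alpha)$-accurate fully dynamic mechanism for MinSum with $d$ columns has $\alpha\ge\kappa/4$.*

*Proof.* Insert the $k$ rows of the matrix $Y$ from Lemma 5, using $\bot$ for an erased row. For each column $c$, insert $k$ copies of $\mathbf 1-e_c$, read the output, and delete the copies. By (1), this takes at most $T$ steps.

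At the $c$-th reading, MinSum equals the sum of $Y^c$. Let $a_c$ indicate that the output is at most $\alpha$. If $\alpha<k/2$, accuracy gives $\Delta\ge1/3$, contradicting Lemma 5. ∎

## 4 Fully Dynamic Upper Bounds

We describe the common framework first, then the queries for each class, and then complete the proof of Theorem 3.

**Blocks and scales.** Let $W=\lceil\Gamma\rceil$. Let $D=\lceil(\varepsilon\Gamma)^2\rceil$ if $\delta>0$, and $D=\lceil\varepsilon\Gamma\rceil$ if $\delta=0$. Then $WD^J\ge T$.

For $0\le j\le J$, partition time into *level-$j$ blocks* of length $WD^{J-j}$, truncated at $T$. There is one level-$0$ block. Each block of level $j\ge1$ lies in a *parent* block of level $j-1$, and each parent has at most $D$ children.

The *scales* are the numbers $(1+\zeta)^i$ for $0\le i\le\lceil\log_{1+\zeta}T\rceil$. Their number is $K=O(\zeta^{-1}\log T)$.

**Tests.** Put $M=JDK$ and

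$$\varepsilon_0=\begin{cases}\varepsilon/\big(2\sqrt{2M\ln(1/\delta)}\big)&\text{if }\delta>0,\\\varepsilon/M&\text{if }\delta=0,\end{cases}\qquad\theta=\frac{16\ln(6TJK)}{\varepsilon_0}.$$

A *test with threshold $\tau$* is the sparse vector algorithm of Appendix A, with privacy parameter $\varepsilon_0$ and cutoff $\tau+\theta$. It reads queries until it *fires*, and then stops.

> **Algorithm 2:** Continual release of $g$.
>
> Keep one test for each scale and each block of level $1,\dots,J$. At each time $t$:
>
> 1. For each scale and for $j=1,\dots,J$ in order, consider the test of the current level-$j$ block. If it is active and has not fired, give it its query for time $t$.
> 2. Call a scale *accepted* if all $J$ of its current tests have fired.
> 3. Output $\lambda\hat r$, where $\hat r$ is the smallest accepted scale, or the largest scale if none is accepted.

At most $2TJK$ Laplace variables are drawn. Each exceeds $\theta/2$ in absolute value with probability at most $e^{-\varepsilon_0\theta/16}$. With probability at least $2/3$, none does. Call this the *good event*. On it, a test fires on any query of value at most $\tau$ that it receives, and it fires only on a query of value at most $\tau+2\theta$.

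For each class we specify the queries and prove three properties.

- **(P1)** Given the firing times of the tests at levels below $j$, each level-$j$ query depends only on the updates in the parent block. Changing one update changes it by at most $2$.
- **(P2)** On the good event, if $g(f^t)\le r$, then scale $r$ is accepted at time $t$.
- **(P3)** On the good event, if scale $r$ is accepted at time $t$, then $g(f^t)\le\lambda(r+2\theta)+W$.

### 4.1 Upper Bound for Monotone Statistics

Let $b_j(t)$ be the last time step before the level-$j$ block containing $t$, so that $b_0(t)=0$. Define

$$m_j^t=\min_{b_j(t)\le s\le t}f^s,\qquad B_j^t=m_j^t-m_{j-1}^t\ge0.$$

The vector $m_j^t$ is the data present throughout the current level-$j$ block. The *layer* $B_j^t$ is the part of it that was not present throughout the parent block.

Every test is active throughout its block. At scale $r$ it has threshold $r$, and its query at level $j$ and time $t$ is $g(B_j^t)$.

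**Lemma 9.** *If $g$ is monotone subadditive, these queries satisfy (P1) on all streams, and (P2) and (P3) with $\lambda=J$ on valid streams.*

*Proof.* **(P1).** An update before the parent block shifts $m_j^t$ and $m_{j-1}^t$ by the same vector, so it does not affect $B_j^t$.

Now change any one update. This adds a fixed vector $z$ with $\|z\|_1\le2$ to all frequency vectors from that time on. In coordinate $i$, each of the two minima changes by an amount between $0$ and $z_i$. Their difference changes by at most $|z_i|$. Hence $g(B_j^t)$ changes by at most $2$.

**(P2).** On a valid stream, $0\le B_j^t\le f^t$. If $g(f^t)\le r$, monotonicity gives $g(B_j^t)\le r$ for every $j$. Each current test has therefore fired by time $t$.

**(P3).** We can write

$$B_j^t=\max\Big\{0,\ m_j^t-\min_{b_{j-1}(t)\le s\le b_j(t)}f^s\Big\}.$$

Within a level-$j$ block, the inner minimum is fixed and $m_j^t$ is nonincreasing. So $B_j^t$ is nonincreasing. Once the test has fired, $g(B_j^t)\le r+2\theta$ for the rest of its block.

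On a valid stream $m_0^t=0$, and therefore

$$f^t=\sum_{j=1}^JB_j^t+(f^t-m_J^t).$$

Each coordinate of the last term is nonnegative and at most the number of insertions of that element in the current level-$J$ block. Its $\ell_1$-norm is thus at most $W$. Subadditivity gives (P3). ∎

### 4.2 Upper Bound for Even Statistics

Fix a scale $r$. Let $s_0=0$, and let $s_j$ be the firing time of the current level-$j$ test, once it has fired.

Tests of level $1$ are always active. A test of level $j\ge2$ is active once the test of its parent block has fired, including at the time of that firing. The level-$j$ query and threshold are

$$g(f^t-f^{s_{j-1}})\qquad\text{and}\qquad r_j=2^{j-1}(r+2\theta)-2\theta.$$

Note that $r_1=r$ and $r_{j+1}=2r_j+2\theta$.

**Lemma 10.** *If $g$ is even subadditive, these queries satisfy (P1), (P2) and (P3) with $\lambda=2^J-1$ on all streams.*

*Proof.* **(P1).** Given $s_{j-1}$, the query depends only on the updates at times $s_{j-1}+1,\dots,t$. These lie in the parent block. Changing one of them changes the argument of $g$ by at most $2$ in $\ell_1$-norm.

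**(P2).** Suppose $g(f^t)\le r$. We show by induction on $j$ that $s_{j-1}\le t$ exists and $g(f^t-f^{s_{j-1}})\le r_j$. This holds for $j=1$. If it holds for $j$, then the level-$j$ test fires at some time $s_j\le t$. Since $g$ is even and subadditive,

$$g(f^t-f^{s_j})\le g(f^t-f^{s_{j-1}})+g(f^{s_j}-f^{s_{j-1}})\le2r_j+2\theta=r_{j+1}.$$

So all $J$ tests have fired by time $t$.

**(P3).** The times $s_J$ and $t$ lie in the same block of length at most $W$. Hence

$$g(f^t)\le\sum_{j=1}^Jg(f^{s_j}-f^{s_{j-1}})+W\le\sum_{j=1}^J(r_j+2\theta)+W=(2^J-1)(r+2\theta)+W.\qquad∎$$

### 4.3 Privacy and Accuracy

*Proof of Theorem 3.* **Privacy.** The outputs are a function of the firing times. Since the stream is fixed in advance, we may generate these times level by level, running each test to completion before starting the next.

Fix two streams that differ at time $t^*$. By (P1), a test whose parent block does not contain $t^*$ has the same conditional distribution on both streams. Such tests are post-processing for this pair of streams. At most $M=JDK$ tests remain, and each is $\varepsilon_0$-DP. Composition (Appendix A) gives $(\varepsilon,\delta)$-DP.

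**Accuracy.** Assume the good event. Since $g(f^t)\le T$, property (P2) shows that some scale is accepted and that $\hat r\le(1+\zeta)g(f^t)+1$. Together with (P3),

$$g(f^t)-2\lambda\theta-W\ \le\ \lambda\hat r\ \le\ (1+\zeta)\lambda\,g(f^t)+\lambda.$$

By the choice of $D$, we have $1/\varepsilon_0=O(JK\Gamma)$ if $\delta=0$, and $1/\varepsilon_0=O\big(\Gamma\sqrt{JK\log(1/\delta)}\big)$ if $\delta>0$. Substituting into $\theta$ gives the stated error.

**Running time.** Each step evaluates $g$ at most $JK$ times, on vectors with at most $T$ nonzero entries. ∎

*Proof of Corollary 4.* For the upper bounds, apply Theorem 3 with $\zeta=1$ and $\delta=0$. Take $J=\lceil\log T/\log\log T\rceil$ for (a), and $J=\lceil\sqrt{\log T}\rceil$ for (b).

For the lower bound in (a), suppose $\alpha\le\log^AT$ for a constant $A$. Take $J=\lfloor\log T/((2A+8)\log\log T)\rfloor$. For large $T$ we have $T^{1/(2J+1)}\ge\log^{A+3}T$, so $\kappa=\Omega(\log^{A+1/2}T)$. Theorem 1(a) then forces $\rho>J$.

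For the lower bound in (b), take $J=\lfloor\sqrt{\log T}/2\rfloor$. Then $\kappa\ge2^{(1-o(1))\sqrt{\log T}}\ge2^J/\varepsilon$. By Theorem 1(b), either $\rho>2^J$ or $\alpha\ge\kappa/8$. ∎

## References

- [ACS26] A. Aamand, J. Y. Chen, S. Silwal. Skirting additive error barriers for private turnstile streams. arXiv:2602.10360.
- [AHSS25] B. Aryanfard, M. Henzinger, D. Saulpic, A. R. Sricharan. Improved lower bounds for privacy under continual release. arXiv:2512.15981.
- [BDL26] K. Bairaktari, M. E. Dahl, K. G. Larsen. The binary tree mechanism is optimal for differentially private continual counting. arXiv:2607.00876.
- [BS80] J. L. Bentley, J. B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. *J. Algorithms*, 1980.
- [BUV18] M. Bun, J. Ullman, S. Vadhan. Fingerprinting codes and the price of approximate differential privacy. *SIAM J. Comput.*, 2018.
- [CSS11] T.-H. H. Chan, E. Shi, D. Song. Private and continual release of statistics. *ACM TISSEC*, 2011.
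- [DNPR10] C. Dwork, M. Naor, T. Pitassi, G. N. Rothblum. Differential privacy under continual observation. STOC 2010.
- [DR14] C. Dwork, A. Roth. *The Algorithmic Foundations of Differential Privacy*. 2014.
- [DSSUV15] C. Dwork, A. Smith, T. Steinke, J. Ullman, S. Vadhan. Robust traceability from trace amounts. FOCS 2015.
- [ELMZ25] A. Epasto, Q. C. Liu, T. Mukherjee, F. Zhou. Sublinear space graph algorithms in the continual release model. RANDOM 2025.
- [FHO21] H. Fichtenberger, M. Henzinger, L. Ost. Differentially private algorithms for graphs under continual observation. ESA 2021.
- [GTZ26] N. Gogate, K. Tomashevsky, S. Zhou. A simple black-box framework for differentially private continual release on data streams. arXiv:2611.39229.
- [HL26] C. Harrison, E. Leeman. Tight lower bounds for differentially private continual counting. arXiv:2609.17650.
- [HT10] M. Hardt, K. Talwar. On the geometry of differential privacy. STOC 2010.
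- [JKRSS23] P. Jain, I. Kalemaj, S. Raskhodnikova, S. Sivakumar, A. Smith. Counting distinct elements in the turnstile model with differential privacy under continual observation. NeurIPS 2023.
- [JRSS23] P. Jain, S. Raskhodnikova, S. Sivakumar, A. Smith. The price of differential privacy under continual observation. ICML 2023.
- [KR22] R. Krauthgamer, D. Reitblat. Almost-smooth histograms and sliding-window graph algorithms. *Algorithmica*, 2022.
- [LWY26] B. Li, W. Wang, P. Ye. Differentially private continual release with relative error. arXiv:2608.20230.
- [MNSW98] P. B. Miltersen, N. Nisan, S. Safra, A. Wigderson. On data structures and asymmetric communication complexity. *JCSS*, 1998.
- [QY22] Y. Qiu, K. Yi. Differential privacy on dynamic data. arXiv:2209.01387.
- [RS25] S. Raskhodnikova, T. A. Steiner. Fully dynamic algorithms for graph databases with edge differential privacy. PODS 2025.
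- [Tar08] G. Tardos. Optimal probabilistic fingerprint codes. *J. ACM*, 2008.

## Appendix A: Preliminaries on Differential Privacy

We use the following standard facts from [DR14]. Differential privacy is also preserved by randomized post-processing.

**Group privacy.** An $\varepsilon$-DP algorithm is $n\varepsilon$-DP for inputs at distance $n$. An $(\varepsilon,\delta)$-DP algorithm is $(2\varepsilon,(1+e^\varepsilon)\delta)$-DP for inputs at distance two.

**Composition.** The adaptive composition of $M$ algorithms, each $\varepsilon_0$-DP, is $M\varepsilon_0$-DP. For $\varepsilon\le1$ and $0<\delta\le1/2$, it is $(\varepsilon,\delta)$-DP whenever $\varepsilon_0\le\varepsilon/\big(2\sqrt{2M\ln(1/\delta)}\big)$.

**Sparse vector technique.** Fix a cutoff $\tau'$ and draw $\xi\sim\mathrm{Lap}(4/\varepsilon_0)$. For each successive query with value $x$, draw a fresh $\nu\sim\mathrm{Lap}(8/\varepsilon_0)$, and fire and stop if $x+\nu\le\tau'+\xi$. If every query has sensitivity at most $2$, then the firing time, or the fact that there is none, is $\varepsilon_0$-DP. This is the AboveThreshold algorithm applied to the negated queries.
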